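# A short construction of modified wave operators for the wave–Klein–Gordon system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ouyang's theorem on modified wave operators for the quasilinear wave–Klein–Gordon system in three dimensions, with the same asymptotic profile and the same norms. One linear estimate shows that the profile solves both equations up to integrable errors. The rest is Hölder's inequality and the energy inequality.

The statement needs one correction: we show by a counterexample that its top-order bound is false as printed. We prove existence, uniqueness and all lower-order bounds under the original hypothesis. We prove the entire conclusion when the Klein–Gordon datum has the additional weight $\langle x\rangle^{4\cdot10^{-6}}$.

## 1. Results

Write $\Box=\partial_t^2-\Delta$ and $\partial=\nabla_{t,x}$ on $\mathbb R^{1+3}$. We consider

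$$\Box u=Q(v,v),\qquad(\Box+1)v=u\Delta v,\qquad Q(v,w)=\sum_{|\beta|\le1}\partial^\beta v\,\partial^\beta w.\tag{1}$$

### Previous work

Small-data global existence is due to LeFloch–Ma [LM] and Ionescu–Pausader [IP]. The latter also proved modified scattering. Ouyang [O] treated the converse problem by the space-time resonance method.

Chen–Lindblad [CL] gave a physical-space construction from infinity. It assumes pointwise bounds on at least eight derivatives of the scattering data and is written out for a semilinear model, so it does not imply Ouyang's statement. Related results for Dirac systems are in [HIS] and [B]. I know of no other proof in Ouyang's setting.

### The statement in [O]

Let $\varphi$ be a smooth radial cutoff, equal to $1$ on $|z|\le1$ and to $0$ on $|z|\ge2$. Let $\varphi_k$ be the associated dyadic partition. The Fourier transform is unitary. Put

$$\Lambda=\langle\xi\rangle,\qquad\nu=\xi/\Lambda,\qquad\mu=\langle t\rangle^{-7/8},\qquad\Pi=\varphi(-i\nabla/\mu),$$

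$$EA=\mathcal F^{-1}(e^{-it\Lambda}A/\Lambda),\qquad WB=\mathcal F^{-1}(e^{-it|\eta|}B/|\eta|),\qquad\phi^\sharp(t,\xi)=\phi(t,t\nu(\xi)).$$

The substitution $x=t\nu(\xi)$ parametrizes $|x|<t$, and $dx=t^3\Lambda^{-5}d\xi$.

The data are $g=\widehat{V^{wa}_\infty}$ and $f=\widehat{V^{kg}_\infty}$. Define $\rho$ by $\rho^\sharp=t^{-3}\Lambda^5|f|^2$, with $\rho=0$ for $|x|\ge t$. Thus

$$\hat\rho(t,\eta)=(2\pi)^{-3/2}\int e^{-it\nu\cdot\eta}|f|^2\,d\xi.$$

Set

$$h=\varphi(\eta/\mu)e^{it|\eta|}\hat\rho,\qquad b=g+\int_0^th\,dt',\qquad u_*=-\operatorname{Im}Wb,$$

$$c=(\Pi u_*)^\sharp,\qquad\Theta=-\frac{|\xi|^2}{2\Lambda}\int_0^tc\,dt',\qquad a=e^{i\Theta}f,\qquad v_*=-\operatorname{Im}Ea.$$

Then $h,\Theta,b,a$ are exactly $h_\infty,\mathcal D_\infty,\widehat{\mathscr V^{wa}},\widehat{\mathscr V^{kg}}$ of [O]. Note that $\Box u_*=\Pi\rho$. We call $(u_*,v_*)$ the *ansatz*.

The *profiles* of real functions $p,w$ are

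$$\mathsf b[p]=e^{it|\eta|}(\partial_t-i|\eta|)\hat p,\qquad\mathsf a[w]=e^{it\Lambda}(\partial_t-i\Lambda)\hat w.$$

We have $w=-\operatorname{Im}E\mathsf a[w]$ and $\partial_tw=\operatorname{Re}E(\Lambda\mathsf a[w])$, and likewise for $p$. We always realize $\dot H^{1/2}$ inside $L^3$.

Let $Z$ denote any of $\Gamma_j=x_j\partial_t+t\partial_j$ and $\Omega_{jk}=x_j\partial_k-x_k\partial_j$. On profiles of free solutions, $\Gamma_j$ acts as $|\eta|\partial_j$ or $\Lambda\partial_j$; see (3) below. So the data norm $Y_1\times Y_2$ of [O] is equivalent to

$$\|(g,f)\|_Y=\sum_{|\beta|\le3}\Big(\big\||\eta|^{|\beta|-\frac12}\langle\eta\rangle^{70-10|\beta|}\partial^\beta g\big\|_2+\big\|\Lambda^{70-9|\beta|}\partial^\beta f\big\|_2\Big).$$

Put $N_n=40-10n$, $\gamma_n=(4-n)\gamma$ and $\|F\|_{\mathcal H^N}=\||\nabla|^{-1/2}F\|_{H^N}$. Define

$$\mathcal S_n=\sum_{|\alpha|\le n}\Big(\|\partial Z^\alpha p\|_{\mathcal H^{N_n}}+\|\partial^{\le1}Z^\alpha w\|_{H^{N_n}}\Big),$$

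$$\mathcal T_n=\sum_{|\alpha|<n}\sup_k\Big(\big\|\varphi_k|\eta|^{\frac12}\langle\eta\rangle^{N_n}\nabla\mathsf b[Z^\alpha p]\big\|_2+\big\|\varphi_k\Lambda^{N_n+1}\nabla\mathsf a[Z^\alpha w]\big\|_2\Big),$$

$$\|(p,w)\|_{X^m_\gamma}=\max_{n\le m}\ \sup_{t\ge1}\ t^{\gamma_n}(\mathcal S_n+\mathcal T_n).$$

In [O], a product $\mathcal L$ of vector fields acts on a profile by forming the associated real function, applying $\mathcal L$, and taking the profile again. We use this definition for every $\mathcal L$, including the identity. The $X_1\times X_2$ norm of $V-\mathscr V$ is then equivalent to $\|(u-u_*,v-v_*)\|_{X^3_\gamma}$ with $\gamma=2\cdot10^{-8}$.

Theorem 2.1 of [O] asserts that if $\|(g,f)\|_Y\lesssim\varepsilon_0$, then (1) has a unique solution on $[1,\infty)$ for which this norm is $\lesssim\varepsilon_0$.

### What is proved here

**Theorem A.** *Let $0<\theta\le\frac12$ and $\gamma=\theta/200$. Suppose $\|(g,f)\|_Y\le\varepsilon$, with $\varepsilon$ small depending on $\theta$.*

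*(i) There is a solution of (1) on $[1,\infty)\times\mathbb R^3$ with $\|(u-u_*,v-v_*)\|_{X^2_\gamma}\lesssim\varepsilon^2$. It is the only solution for which the $X^1_\gamma$ norm of this difference is finite.*

*(ii) If also $\|\Lambda^{40}f\|_{H^{3+\theta}}\le\varepsilon$, then $\|(u-u_*,v-v_*)\|_{X^3_\gamma}\lesssim\varepsilon^2$.*

For $\theta=4\cdot10^{-6}$ this is the full conclusion of [O], with $\varepsilon^2$ in place of $\varepsilon$. The $Y$ norm already controls $\|\Lambda^{40}f\|_{H^3}$, so the only added hypothesis is the weight $\langle x\rangle^\theta$ in (ii). Some such weight is necessary.

**Theorem B.** *Let $\gamma$ be as above, let $0\le\vartheta<\gamma$, and let $\varepsilon>0$ be small. There is a family of data with $\|(g,f)\|_Y+\|\Lambda^{40}f\|_{H^{3+\vartheta}}\lesssim\varepsilon$ for which no choice of solutions of (1) keeps $\|(u-u_*,v-v_*)\|_{X^3_\gamma}$ bounded.*

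The case $\vartheta=0$ contradicts the printed statement. The gap in [O] is the estimate of $\mathscr R_3$ in Lemma 5.3. It differentiates a profile that already carries three vector fields, and so uses four derivatives of $f$. I do not determine the optimal weight, nor whether the wave half of the $n=3$ bound holds without it.

### Method

The main point is Lemma 2: multiplying $EA$ by $\phi$ is nearly the same as multiplying $A$ by $\phi^\sharp$. This controls the Klein–Gordon error and, by duality, the wave error. It also gives the sharp bound on the linearized coupling. The proof uses no normal forms, resonant sets, space-frequency atoms or frequency case analysis of the nonlinearity. The corrector $\mathfrak B_\infty$ of [O] is not needed.

Replacing $x$ by $t\nu$ is Dollard's idea [D]. The $\dot H^{1/2}$ energy and identity (3) come from [IP], and the hierarchy of rates from [O]. Pairing this energy with $L^6$ decay appears in [HIS, B]. Solving backward from a large time is standard; see [CL].

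Besides the Sobolev, Hardy, product and interpolation inequalities, we use two classical results.

- The dispersive estimate (see [GPW]):
$$\|e^{-it\langle\nabla\rangle}\langle\nabla\rangle^{-3}\|_{L^1\to L^\infty}\lesssim t^{-3/2}.\tag{2}$$
- Local existence in $H^k$, $k>5/2$, for quasilinear symmetric hyperbolic systems, with finite propagation speed. The solution continues while it is bounded in $W^{1,\infty}$ and the system stays uniformly hyperbolic [K, M].

## 2. Linear tools

Unless stated otherwise, $t\ge1$. Constants may depend on $\theta$. We write $t^{\sigma+}$ for $t^\sigma\log^C(2+t)$. A *symbol of order $j$* satisfies $|\partial^\beta q|\lesssim_\beta\Lambda^{j-|\beta|}$. On functions of $(t,\xi)$ or $(t,\eta)$, let $S=t\partial_t$.

Inserting $\widehat{\Gamma_jw}=i\partial_{\xi_j}\partial_t\hat w+it\xi_j\hat w$ into the definition of the profiles gives

$$\begin{aligned}\Lambda\partial_j\mathsf a[w]&=\mathsf a[\Gamma_jw]-e^{it\Lambda}\mathcal F\big(x_j(\Box+1)w\big),\\ |\eta|\partial_j\mathsf b[p]&=\mathsf b[\Gamma_jp]-e^{it|\eta|}\mathcal F(x_j\Box p).\end{aligned}\tag{3}$$

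**Lemma 1 (decay).**

(a) $\|EA\|_\infty\lesssim t^{-3/2}\|\Lambda^2A\|_{H^2}$.

(b) $\|EA\|_6\lesssim t^{-1+}\big(\|\Lambda^2A\|_2+\sup_k\|\varphi_k\Lambda^2\nabla A\|_2\big)$.

(c) $\|WB\|_\infty\lesssim t^{-1+}\big(\||\eta|^{-1/2}\langle\eta\rangle^2B\|_2+\sup_k\|\varphi_k|\eta|^{1/2}\nabla B\|_2\big)$.

(d) $\|W(\varphi_kB)\|_\infty\lesssim t^{-1}\sum_{|\beta|\le2}\||\eta|^{|\beta|-1/2}\partial^\beta(\varphi_kB)\|_2$.

*Proof.* Part (a) follows from (2).

The operator in (2) has norm $O(t^{-1})$ from $L^{6/5}$ to $L^6$, and norm $O(1)$ from $L^2$ to $L^6$. Splitting $\mathcal F^{-1}(\Lambda^2A)$ at $|x|=t$ gives $\|EA\|_6\lesssim t^{-1+}\|\Lambda^2A\|_{H^1}$. Apply this to $A'=(\varphi(\xi/t)-\varphi(t\xi))A$, which meets $O(\log(2+t))$ dyadic shells. Hardy's inequality on $|\xi|>1/t$ controls the derivative of the inner cutoff. Sobolev's inequality gives $\|E(A-A')\|_6\lesssim t^{-1}\|\Lambda^2A\|_2$. This proves (b).

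In polar coordinates, the kernel of $W$ at frequency $1$ is seen to be $O(\langle t\rangle^{-1}\langle t-|x|\rangle^{-2})$ for all $t\ge0$. Scaling gives (d). The integral of $\langle x\rangle^{-2}$ over any sphere of radius $r$ is $O(\log(2+r))$. So Cauchy–Schwarz and scaling also give

$$\|W(\varphi_kB)\|_\infty\lesssim\frac{2^k\log(2+2^kt)}{\langle2^kt\rangle}\sum_{|\beta|\le1}\big\||\eta|^{|\beta|-1/2}\partial^\beta(\varphi_kB)\big\|_2.$$

Sum this over $2^k\le t$ and use Bernstein's inequality for $2^k>t$. This proves (c). ∎

**Lemma 2 (multiplication along rays).** *We have*

$$\|\Lambda^{-3}\phi^\sharp\|_2\le t^{-3/2}\|\phi\|_2,\qquad\|\Lambda^{-3}\phi^\sharp\|_{H^{1/2}}\lesssim t^{-1}\|\phi\|_{\dot H^{1/2}}.\tag{4}$$

*For integers $N\ge0$,*

$$\|\phi EA-E(\phi^\sharp A)\|_{H^N}\lesssim t^{-17/16}\|\nabla\phi\|_{\mathcal H^N}\|\Lambda^{N+2}A\|_{H^2},\tag{5}$$

$$\|\phi EA-E(\phi^\sharp A)\|_{H^N}\lesssim t^{-1-\theta/32}\big(\|\nabla\phi\|_{\mathcal H^N}+t\|\phi\|_{W^{N,\infty}}\big)\|\Lambda^{N+2}A\|_{H^\theta}.\tag{6}$$

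*Proof.* The first bound in (4) is a change of variables. With Hardy's inequality it gives $\|\Lambda^{-3}\phi^\sharp\|_{H^1}\lesssim t^{-1/2}\|\nabla\phi\|_2$. Interpolation gives the second bound.

For (5), split $\phi=\Pi\phi+(1-\Pi)\phi$. The second piece has $H^N$ norm $\lesssim\mu^{-1/2}\|\nabla\phi\|_{\mathcal H^N}$. For this piece, bound the two terms separately by Lemma 1(a) and (4). This gives the factor $\mu^{-1/2}t^{-3/2}\sim t^{-17/16}$.

For the first piece, put $\tilde A=A/\Lambda$. The Fourier transform of the difference is

$$\frac{e^{-it\Lambda}}{(2\pi)^{3/2}}\int\widehat{\Pi\phi}(\eta)\Big[e^{it(\Lambda(\xi)-\Lambda(\xi-\eta))}\tilde A(\xi-\eta)-e^{it\nu(\xi)\cdot\eta}\tilde A(\xi)\Big]d\eta.$$

By Taylor's formula, $\Lambda^N$ times the bracket has $L^2_\xi$ norm $\lesssim(t\mu^2+\mu)\|\Lambda^NA\|_{H^1}$. Also $\|\widehat{\Pi\phi}\|_1\lesssim\mu\|\phi\|_{\dot H^{1/2}}$. Since $t\mu^3+\mu^2\lesssim t^{-13/8}$, we obtain (5).

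The left side of (5) is trivially $\lesssim\|\phi\|_{W^{N,\infty}}\|\Lambda^{N+2}A\|_2$. Interpolating in $A$ gives (6). ∎

**Vector fields on amplitudes.** Put $y=x/t$. A *word of length $n$* is $L=Z^\alpha$ with $|\alpha|=n$, or $L=y_jZ^\alpha$ with $|\alpha|=n-1$. Words act on functions of $(t,\xi)$ by the rule $L\phi^\sharp=(L\phi)^\sharp$. Explicitly,

$$\Gamma_j=\Lambda\partial_{\xi_j}+\nu_jS,\qquad\Omega_{jk}=\xi_j\partial_{\xi_k}-\xi_k\partial_{\xi_j},\qquad y_j=\nu_j.$$

With $J_j=i\Lambda\partial_{\xi_j}\Lambda^{-1}$, direct computation gives $\Omega E=E\Omega$ and

$$y_jE=E(\nu_j+t^{-1}J_j),\qquad\partial_tE=E(-i\Lambda+t^{-1}S),\qquad\Gamma_jE=E(\Gamma_j+t^{-1}J_jS).\tag{7}$$

## 3. Bounds on the ansatz

From now on $\|(g,f)\|_Y\lesssim\varepsilon$. Put $(m,s)=(2,3)$ in case (i) of Theorem A, and $(m,s)=(3,3+\theta)$ in case (ii). In both cases

$$m+\theta\le s,\qquad\|\Lambda^{50}f\|_{H^2}+\|\Lambda^{40}f\|_{H^s}\lesssim\varepsilon.$$

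For wave amplitudes we use the norm

$$[B]=\sum_{k+|\beta|\le3}\big\||\eta|^{|\beta|-1/2}S^k\partial^\beta B\big\|_2.$$

**Lemma 3 (the wave).** *For $t\ge0$ we have $[b]\lesssim\varepsilon\log(2+t)$. For $t\ge1$ and words $L$ of length at most $3$,*

$$t\|L\Pi\rho\|_{\mathcal H^{70}}+t^{3/2}\|L\Pi\rho\|_{H^{70}}+t^{17/16}\|L(1-\Pi)\rho\|_{\dot H^{-1/2}}\lesssim\varepsilon^2.\tag{8}$$

*Moreover,*

$$\|\partial Z^{\le3}u_*\|_{\mathcal H^{40}}\lesssim\varepsilon t^{0+},\qquad\|Z^{\le2}u_*\|_{W^{40,\infty}}\lesssim\varepsilon t^{-1+},\qquad\|\partial u_*\|_{W^{40,\infty}}\lesssim\varepsilon t^{-1}.\tag{9}$$

*Proof.* We have $\rho=t^{-3}\rho_1(y)$, with $\rho_1$ supported in the unit ball. Each $\partial_{y_j}$ is a combination of the $\partial_{\xi_k}$ with symbols of order $3$. Hence $\|\rho_1\|_{H^3(\mathbb R^3)}\lesssim\|\Lambda^7f\|_{H^3}^2$, first for $f\in C_c^\infty$ and then by density. So

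$$M(\zeta)=\langle\zeta\rangle^3\sum_{|\beta|\le6}|\partial^\beta\hat\rho_1(\zeta)|$$

is $O(\varepsilon^2)$ in $L^2$ and in $L^\infty(|\zeta|\le2)$.

Put $\zeta=t\eta$, so that $\hat\rho=\hat\rho_1(\zeta)$. In the variables $(t,\zeta)$, the operators $y_j$ and $\Gamma_j$ act on Fourier transforms as

$$i\partial_{\zeta_j}\qquad\text{and}\qquad i\partial_{\zeta_j}(t\partial_t+\zeta\cdot\nabla_\zeta)+i\zeta_j.$$

Thus the transforms of $L\Pi\rho$ and $L(1-\Pi)\rho$ are $O(M(t\eta))$. They are supported in $|\eta|\le2\mu$ and $|\eta|\ge\mu$ respectively. This gives (8).

Likewise $|\eta|^{|\beta|}|S^k\partial^\beta h|\lesssim\mathbf 1_{|\eta|\le2\mu}M(t\eta)$ for $k+|\beta|\le3$ and $t\ge0$. So $[h]\lesssim\varepsilon^2\langle t\rangle^{-1}$, and the bound on $[b]$ follows.

Let $u_0=-\operatorname{Im}Wg$. Then $u_*-u_0$ solves $\Box(u_*-u_0)=\Pi\rho$ with zero data at $t=0$. For $t\le2$ it is smooth in $t$ and Schwartz in $x$, with seminorms $O(\varepsilon^2)$. The energy inequality from $t=1$ and (8) give

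$$\|\partial Z^\alpha u_*\|_{\mathcal H^{70-10|\alpha|}}\lesssim\varepsilon t^{0+}\qquad(|\alpha|\le3).$$

This contains the first bound in (9). With (3), (8) and Lemma 1(c), it gives the second.

Finally, for $|\kappa|\le40$, the function $\partial\nabla^\kappa u_*$ is the real part of $W(qb)$, with $q$ homogeneous of degree $|\kappa|+1$. Apply Lemma 1(d). The datum $g$ contributes $\varepsilon t^{-1}\sum_k2^k\langle2^k\rangle^{-10}$. Each $h(t')$ contributes $t^{-1}\mu(t')[h(t')]$, which is integrable in $t'$. ∎

For Klein–Gordon amplitudes we use

$$\|A\|_{r,N}=\sum_{0\le k\le r}\|\Lambda^NS^kA\|_{H^{r-k}}.$$

The Sobolev product rule gives

$$\|AB\|_{r,N+N'}\lesssim\|A\|_{r',N'}\|B\|_{r,N}\qquad(0\le r\le r',\ r'>3/2).\tag{10}$$

**Lemma 4 (the phase).** *Let $\omega(l)=0$ for $l\le2$ and $\omega(l)=l/6$ for $l\ge3$. Then*

$$|S^k\partial^\beta e^{i\Theta}|\lesssim\varepsilon\Lambda^kt^{\omega(k+|\beta|)+}\qquad(k+|\beta|\ge1),\tag{11}$$

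$$\|u_*^\sharp-c\|_{3,-3}\lesssim\varepsilon t^{-17/16+},\qquad\|a\|_{2,48}+\|a\|_{s,28}\lesssim\varepsilon t^{0+}.\tag{12}$$

*Proof.* Write $l=k+|\beta|$ and $P=\eta\cdot\nabla_\eta+2$. Integration by parts in $\eta$ gives

$$S(WB)^\sharp=\big(W(S-P)B\big)^\sharp,\qquad\Lambda\partial_{\xi_j}(WB)^\sharp=(W|\eta|\partial_jB)^\sharp+\nu_j(WPB)^\sharp.$$

Hence, for $l\le3$, $S^k\partial^\beta(WB)^\sharp$ is a sum of terms $q(\xi)(W\tilde B)^\sharp$. Here $q$ is a symbol of order $-|\beta|$, and $\tilde B$ is obtained from $B$ by at most $l$ of the operators $S$, $P$, $|\eta|\partial_j$.

Take $B=\varphi(\eta/\mu)b$ and $B=(1-\varphi(\eta/\mu))b$. Both satisfy $[B]\lesssim\varepsilon t^{0+}$, and for the second $\|W\tilde B\|_2\lesssim\mu^{-1/2}[B]$. Now (4) and Lemma 1(c) give the first bound in (12), together with

$$\|c\|_{7/2,-3}\lesssim\varepsilon t^{-1+},\qquad|S^k\partial^\beta c|\lesssim\varepsilon\Lambda^{-|\beta|}t^{-1+}\quad(l\le2).$$

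There is also a crude bound for all $l$ and all $t\ge0$. Differentiate

$$c=-(2\pi)^{-3/2}\operatorname{Im}\int e^{it(\nu\cdot\eta-|\eta|)}\varphi(\eta/\mu)\,b\,\frac{d\eta}{|\eta|}$$

under the integral. On the support, $|t\eta|\lesssim\langle t\rangle^{1/8}$, and $|S^kb|\lesssim\varepsilon^2t\langle t\rangle^{(k-1)/8}$ for $k\ge1$. Also $\int_{|\eta|\le2\mu}|b|\,|\eta|^{-1}d\eta\lesssim\mu[b]$. Therefore

$$|S^k\partial^\beta c|\lesssim\varepsilon\Lambda^{-|\beta|}\langle t\rangle^{-1+(l+1)/8+}.$$

We use this when $t\le1$ or $l\ge3$. In the latter case $(l+1)/8\le l/6$. Integrating in time gives

$$\|\Theta\|_{7/2,-4}\lesssim\varepsilon t^{0+},\qquad|S^k\partial^\beta\Theta|\lesssim\varepsilon\Lambda^{1-|\beta|}t^{\omega(l)+}.$$

The chain rule gives (11), and (11) gives the bound on $\|a\|_{2,48}$.

For the last bound it suffices to prove

$$\|e^{i\Theta}A\|_{r,N}\lesssim t^{0+}\|A\|_{r,N+4\lfloor r\rfloor}\qquad(0\le r\le7/2).$$

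For $r<1$ this follows from $|\nabla\Theta|\lesssim t^{0+}$. To pass from $r$ to $r+1$, write $d(e^{i\Theta}A)=e^{i\Theta}(dA+iA\,d\Theta)$ for $d\in\{S,\partial_{\xi_j}\}$, and apply (10) with $r'=5/2$. ∎

Call $(r,N)$ *allowed* if $r\le2$ and $N\le40$, or if $r\le s$ and $N\le20$. Put $\Xi=(-i\Lambda,i\xi)$.

**Lemma 5 (the Klein–Gordon field).** *Let $L$ be a word of length $n\le3$, and let $|\beta|\le2$. Then*

$$L\partial^\beta Ea=E(A+A'),\qquad A=L(\Xi^\beta a).$$

*If $l\ge0$ and $(n+l,N)$ is allowed, then*

$$\|\Lambda^{N+2}A\|_{H^l}\lesssim\varepsilon t^{0+},\qquad\|\Lambda^{N+2}A'\|_{H^l}\lesssim\varepsilon t^{-1/3+},\tag{13}$$

*where $l$ is an integer in the second bound. Moreover,*

$$\|L(\Box+1)Ea+EL(|\xi|^2ca)\|_{H^{N_n}}\lesssim\varepsilon^2t^{-7/6+},\tag{14}$$

$$\|\phi\,\partial^\beta\nabla^\kappa v_*\|_2\lesssim\varepsilon t^{-1}\|\phi\|_{\dot H^{1/2}}\qquad(|\kappa|\le40).\tag{15}$$

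*Proof.* The first norm in (13) is $\lesssim\|a\|_{n+l,N+n+4}$, which is covered by (12).

By (7), $A'$ is a finite sum of terms $t^{-j}q(\xi)S^k\partial^\kappa a$, where

$$j\ge1,\qquad|\kappa|\le n,\qquad k+|\kappa|\le n+j,$$

and $q$ is a symbol of order $n+2-k$. By (11), the derivatives of such a term of order $l\le3-n$ are

$$\lesssim t^{-j+(3+j)/6+}\Lambda^{n+2}|\partial^{\le n+l}f|.$$

The exponent is at most $-1/3$. This proves (13).

Next,

$$(\Box+1)Ea=E(-2i\Lambda\partial_ta+\partial_t^2a),\qquad-2i\Lambda\partial_ta=-|\xi|^2ca.$$

So the amplitude of the expression in (14) consists of terms as above with $j\ge2$ and $k\ge1$. The exponent is now at most $-7/6$. Since $k\ge1$, (11) supplies a second factor $\varepsilon$.

For (15), write $\partial^\beta\nabla^\kappa Ea=EB$. By (11), $|B|\lesssim\Lambda^{42}|f|$, with no logarithm. By (4), (5) and (13),

$$\|\phi EB\|_2\lesssim\big(t^{-1}\|\Lambda^{44}f\|_\infty+\varepsilon t^{-17/16+}\big)\|\phi\|_{\dot H^{1/2}}.\qquad∎$$

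## 4. The ansatz is an approximate solution

Put $F=Q(v_*,v_*)-\Pi\rho$ and $G=u_*\Delta v_*-(\Box+1)v_*$.

**Proposition 6.** *For every word $L$ of length $n\le m$,*

$$\|LF\|_{\mathcal H^{N_n}}+\|LG\|_{H^{N_n}}\lesssim\varepsilon^2t^{-1-\theta/32+}.$$

*Proof.* Write $\approx$ for equality up to an error of this size. The Leibniz rule $L(\phi\psi)=\sum L_1\phi\,L_2\psi$ has the same form in $(t,x)$ and in $(t,\xi)$. We assign any factor $y_j$ to $L_2$. Let $n_i$ be the length of $L_i$. Note that $(n+\theta,N_n)$ is allowed.

*The Klein–Gordon error.* Put $a_\Delta=-|\xi|^2a$. In $H^{N_n}$,

$$L(u_*\Delta Ea)\approx\sum L_1u_*\,E(L_2a_\Delta)\approx EL(u_*^\sharp a_\Delta)\approx EL(ca_\Delta)\approx L(\Box+1)Ea.$$

The four steps are justified as follows.

1. A remainder $A'$ occurs only if $n_2\ge1$. Then $n_1\le2$, and (9) and (13) bound its contribution by $\varepsilon^2t^{-4/3+}$.
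2. Use (6) if $n_1\le2$ and (5) if $n_1=3$, together with (9) and (13). Then sum by the Leibniz rule.
3. By (10) and (12), the error is $\lesssim\|u_*^\sharp-c\|_{3,-3}\|a\|_{n,N_n+n+4}\lesssim\varepsilon^2t^{-17/16+}$.
4. This is (14).

Taking imaginary parts gives the bound on $LG$.

*The wave error.* By Lemma 5, $LQ(v_*,v_*)$ is a sum of products

$$\operatorname{Im}E(A_1+A_1')\cdot\operatorname{Im}E(A_2+A_2'),\qquad A_i=L_i(\Xi^\beta a),\quad|\beta|\le1.$$

Relabel each product so that $n_1\le n_2$. Then $(n_1+2,N_n)$ is allowed. Lemma 1(a), (13) and (8) give $\|LF\|_{H^{N_n}}\lesssim\varepsilon^2t^{-3/2+}$. It remains to bound $LF$ in $\dot H^{-1/2}$.

Since $L^6\cdot L^2\subset L^{3/2}\subset\dot H^{-1/2}$, Lemma 1(b) lets us drop the $A_i'$ at a cost of $\varepsilon^2t^{-4/3+}$. Test against a real $\phi$ with $\|\phi\|_{\dot H^{1/2}}=1$. By (5),

$$\int\phi\operatorname{Im}EA_1\operatorname{Im}EA_2\,dx\approx\tfrac12\operatorname{Re}\int\phi^\sharp A_1\overline{A_2}\,\Lambda^{-2}d\xi-\tfrac12\operatorname{Re}\int E(\phi^\sharp A_1)\,EA_2\,dx.$$

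The last integral is negligible. Indeed, interpolating between Cauchy–Schwarz and (2) at time $2t$ gives

$$\Big|\int EB\,EA_2\,dx\Big|=\Big|\int e^{-2it\Lambda}B(\xi)A_2(-\xi)\Lambda^{-2}d\xi\Big|\lesssim t^{-3\theta/4}\|B\|_{H^\theta}\|\Lambda A_2\|_{H^\theta},$$

and $\|\phi^\sharp A_1\|_{H^{1/2}}\lesssim\varepsilon t^{-1+}$ by (4) and (13).

Since $\sum_{|\beta|\le1}|\Xi^\beta a|^2=2\Lambda^2|f|^2$, the remaining terms add up to

$$\int\phi^\sharp L(\Lambda^2|f|^2)\Lambda^{-2}d\xi=\int\phi\,L\rho\,dx.$$

To see this equality, put $\tau=t/\Lambda=\sqrt{t^2-|x|^2}$. Then $\rho^\sharp=\tau^{-3}\Lambda^2|f|^2$, $dx=\tau^3\Lambda^{-2}d\xi$ and $Z\tau=0$. Finally, $L\rho\approx L\Pi\rho$ by (8). ∎

## 5. Proof of Theorem A

Fix $\chi\in C_c^\infty(\mathbb R^{1+3})$ equal to $1$ near the origin. For $T\ge1$ let $\chi_T=\chi(t/T,x/T)$. With $u=u_*+p$, solve

$$\begin{aligned}\Box p&=\mathcal N_1:=Q(2v_*+w,w)+\chi_TF,\\(\Box+1)w&=\mathcal N_2:=u\Delta w+p\Delta v_*+\chi_TG\end{aligned}\tag{16}$$

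backward in time, with $p=w=0$ for large $t$.

While $|u|\le\frac12$, this is a symmetric hyperbolic system for $\partial^{\le1}(p,w)$. The ansatz has $60$ bounded derivatives on bounded time intervals. So there is a local $H^{50}$ solution, compactly supported in $x$. All the norms below are finite and continuous in $t$.

Put

$$\mathcal U_n=t\sum_{|\alpha|<n}\Big(\|(1,y)Z^\alpha\mathcal N_1\|_{\mathcal H^{N_n}}+\|(1,y)Z^\alpha\mathcal N_2\|_{H^{N_n}}\Big).$$

By (3), $\mathcal T_n\lesssim\mathcal S_n+\mathcal U_n$, even with the cutoffs $\varphi_k$ deleted from $\mathcal T_n$. Assume that for $t\ge t_0\ge1$,

$$\mathcal S_n+\mathcal U_n\le\varepsilon t^{-\gamma_n}\qquad(n\le m).\tag{17}$$

We improve $\varepsilon$ to $C\varepsilon^2$, with $C$ independent of $T$ and $t_0$.

### Step 1. Bounds on the factors

Say that $K=\nabla^\kappa Z^\alpha$ has *rank* $j=|\alpha|$ and *order* $|\kappa|+10j$. Then

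$$\|Kp\|_{\dot H^{1/2}}+\|\partial^{\le1}Kw\|_2\lesssim\varepsilon t^{-\gamma_j}\qquad(\text{order}\le40,\ j\le m),\tag{18}$$

$$\|\langle y\rangle\partial^{\le2}Kw\|_2\lesssim\varepsilon t^{-\gamma_j},\quad\|Kp\|_\infty\lesssim\varepsilon t^{-1-\gamma_{j+1}+}\qquad(\text{order}\le30,\ j<m),\tag{19}$$

$$\|\partial Kp\|_\infty+\|\partial^{\le2}Kw\|_6\lesssim\varepsilon t^{-1-\gamma_{j+1}+}\qquad(\text{order}\le20,\ j<m).\tag{20}$$

The bound (18) is part of (17). For (19) and (20), write each function through its profile, which is controlled by $\mathcal S_j$ and $\mathcal S_{j+1}+\mathcal U_{j+1}$. Then use Lemma 1(b,c), and the first identity in (7) for the weight $y$. For two time derivatives, use $\partial_t^2Kw=(\Delta-1)Kw+K\mathcal N_2$ and bound the last term by $t^{-1}\mathcal U_{j+1}$.

In particular, $|u|\le\frac12$ and $\|\partial u\|_\infty\lesssim\varepsilon/t$.

We name two norms for each kind of factor.

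| | energy norm | decay norm |
|---|---|---|
| wave factor | $L^3$ | $L^\infty$ |
| Klein–Gordon factor | $L^2$ | $L^6$ |

Measure the products in $\mathcal N_1$ in $L^{3/2}\subset\dot H^{-1/2}$, and those in $\mathcal N_2$ in $L^2$. By Hölder's inequality, *each product is bounded by the decay norm of either factor times the energy norm of the other.*

Consider the ansatz factors $Ku_*$ and $\partial^{\le2}Kv_*$, with $K$ of order at most $40$. By (9), (13) and Lemma 1(b), their energy norms are $\lesssim\varepsilon t^{0+}$ in rank at most $3$. Their decay norms are $\lesssim\varepsilon t^{-1+}$ in rank at most $2$. On $v_*$ we may include a factor $y_j$, counted as one $Z$.

We have $Z^\alpha\chi_T=(Z^\alpha\chi)_T$. These functions and their spatial derivatives are uniformly bounded multipliers on $L^2$ and $\dot H^1$, hence on $\dot H^{\pm1/2}$. Also $\gamma_0=\theta/50<\theta/32$. So by Proposition 6, the forcing terms contribute $O(\varepsilon^2t^{-1-\gamma_0})$ in Steps 2 and 3.

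### Step 2. The energies

Let $K$ have rank $n\le m$ and order at most $40$. We claim that

$$\|K\mathcal N_1\|_{\dot H^{-1/2}}+\|K\mathcal N_2-u\Delta Kw\|_2\lesssim\varepsilon^2t^{-1-\gamma_n}.\tag{21}$$

Expand by the Leibniz rule, using that $[Z,\partial]$ is a constant combination of the $\partial$. In each product, the ranks add up to at most $n$ and the orders to at most $40$.

In a term $K_1u\,\partial^2K_2w$ there are two possibilities. Either $K_2$ has rank less than $n$ and order at most $30$, or $\partial^2=\Delta$ and $K_1=\nabla^\kappa$ with $\kappa\ne0$. In both cases (18) or (19) controls the energy norm of $\partial^2K_2w$.

Call a factor built from $p$ or $w$ a *remainder*. There are four cases.

1. *Both factors are remainders.* One of them has order at most $20$ and rank at most $1$. Put it in its decay norm. This gives $\varepsilon^2t^{-1-\gamma_2-\gamma_n+}$.
2. *The remainder has rank less than $n$, and the ansatz factor has rank at most $2$.* Put the ansatz factor in its decay norm. This gives $\varepsilon^2t^{-1-\gamma_{n-1}+}$.
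3. *The ansatz factor has rank $3$.* Then $n=3$, and the remainder has rank $0$ and order at most $10$. Put the remainder in its decay norm. This gives $\varepsilon^2t^{-1-\gamma_1+}$.
4. *The remainder has rank $n$, and the ansatz factor has rank $0$.* If that factor comes from $u_*$, it is differentiated at least once. The last bound in (9), or (15), or the dual of (15), gives $\varepsilon^2t^{-1-\gamma_n}$ with no logarithm.

In the first three cases a spare power $t^{-\gamma}$ absorbs the logarithms. This proves (21).

For $e(z)^2=\int\big(z_t^2+(1+u)|\nabla z|^2+z^2\big)dx$, integration by parts gives

$$\Big|\frac d{dt}e(z)\Big|\lesssim\|(\Box+1-u\Delta)z\|_2+\|\partial u\|_\infty\,e(z).\tag{22}$$

Apply this to $z=Kw$, and apply the wave energy inequality to $|\nabla|^{-1/2}Kp$. Integrating over $[t,\infty)$ gives $\mathcal S_n\lesssim\varepsilon^2t^{-\gamma_n}$.

### Step 3. The weighted sources

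Let $K$ have rank less than $n$ and order at most $30$. We estimate the products in $\langle y\rangle K\mathcal N_1$ in $L^{3/2}$, and those in $\langle y\rangle K\mathcal N_2$ in $L^2$.

If a product contains $w$, put the weight on that factor and use (19). If both factors contain $w$, choose the one of higher order. The other factor has decay norm $\lesssim\varepsilon t^{-1+}$. The result is $\varepsilon^2t^{-1-\gamma_{n-1}+}$.

In the products $K_1p\,\partial^2K_2v_*$, put the weight on $v_*$. Case 2 or case 3 of Step 2 then applies.

Hence $\mathcal U_n\lesssim\varepsilon^2t^{-\gamma_n}$.

### Step 4. Existence

By continuity, for small $\varepsilon$ the solution of (16) exists on $[1,\infty)$ and satisfies $\|(p,w)\|_{X^m_\gamma}\lesssim\varepsilon^2$ uniformly in $T$.

These bounds and the equations control all space-time derivatives of order at most $10$, locally uniformly. So a subsequence converges in $C^9_{\rm loc}$ as $T\to\infty$. For the limit, $(u_*+p,v_*+w)$ solves (1). The $X^m_\gamma$ bound persists by weak lower semicontinuity.

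### Step 5. Uniqueness

Let $(u',v')$ be another solution whose difference from the ansatz has finite $X^1_\gamma$ norm. By Lemma 1(b),

$$\|\partial^{\le1}\nabla^{\le1}(v'-v_*)\|_6=o(1/t),$$

and the same holds for $v$. The differences $\tilde p=u'-u$ and $\tilde w=v'-v$ solve

$$\Box\tilde p=Q(v+v',\tilde w),\qquad(\Box+1-u\Delta)\tilde w=\tilde p\,\Delta v'.$$

Let $d=\|\partial\tilde p\|_{\dot H^{-1/2}}+e(\tilde w)$. By (15), its dual, Hölder's inequality and (22),

$$|d'|\le(C\varepsilon+o(1))\,t^{-1}d.$$

If $C\varepsilon<\gamma$, then $t^\gamma d$ is eventually nondecreasing. But $d=O(t^{-4\gamma})$. So $d$ vanishes for large $t$, and then for all $t\ge1$ by Gronwall's inequality. This proves Theorem A. ∎

**Remark.** We have $\mathsf b[u_*]=b$. Also $\mathsf a[v_*]-a=-e^{it\Lambda}\mathcal F\operatorname{Im}E(\partial_ta)$, so (11) gives $\|\Lambda^{40}(\mathsf a[v_*]-a)\|_2\lesssim\varepsilon^2t^{-1+}$. Thus part (i) with $\theta=\frac12$ yields the two $L^2$ limits of [O, Theorem 1.2] under the original hypothesis. They hold in $H^{40}$, at the rate $t^{-1/100}$.

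## 6. Proof of Theorem B

We place a Klein–Gordon packet outside the light cone, where it meets a wave that the phase $\Theta$ does not see. Throughout, $\varepsilon$ is fixed and $R\to\infty$.

**The data.** Choose $0\le\psi\in C_c^\infty((1,13))$ with $\psi=1$ on $[5,12]$. Let $g$ be the profile of the free wave

$$u_0=\varepsilon|x|^{-1}\psi\big((|x|-t)/R\big),\qquad t\ge0.$$

Let $\Omega=\Omega_{12}$. Choose $0\ne f_0\in C_c^\infty(\{\xi_3>0\})$ with $\Omega f_0=0$, and put

$$f=\varepsilon R^{-3-\vartheta}e^{-10iR\xi_1}f_0.$$

We have $g(\eta)=\varepsilon Rg_1(R\eta)$ for a fixed $g_1$. So the data satisfy the stated bounds uniformly in $R\ge1$.

**The ansatz.** By symmetry, $\Omega u_*=0$ and $\Omega\Theta=0$. Also

$$\|u_*-u_0\|_\infty\lesssim\|f\|_2^2\int_0^\infty\mu^2\,dt\lesssim R^{-6}.$$

For $t\le2R$ we have $u_0^\sharp=0$ and $|\Pi u_0-u_0|\lesssim\mu^{-1}\|\nabla u_0\|_\infty\lesssim R^{-9/8}$. Hence $|\Theta|\lesssim R^{-1/8}$ on $\operatorname{supp}f$.

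Let $z=-R^\vartheta\operatorname{Im}E(\Omega^3f)$, a free Klein–Gordon solution. Its amplitude is $\varepsilon e^{-10iR\xi_1}f_R$, where $f_R\to(10i\xi_2)^3f_0$ in $C_c^\infty$. The following hold uniformly for $R\le t\le2R$.

- $\|R^\vartheta\Omega^3v_*-z\|_{H^2}\to0$, by the bound on $\Theta$.
- $\|\nabla z\|_2^2=\frac12\varepsilon^2\|\nu f_R\|_2^2\gtrsim\varepsilon^2$, because $\operatorname{supp}f_0$ is disjoint from its reflection.
- $\|\nabla z\|_{L^2(|x-10Re_1|>3R)}\to0$, by integration by parts in $\xi$, since $|\nu|<1$.
- $u_0\ge\varepsilon/(13R)$ on the ball $|x-10Re_1|\le3R$.

Since $u_0\ge0$ and $|\nabla u_0|\lesssim R^{-2}$, there is $c_0>0$ such that for large $R$,

$$\int u_0\,z\,\Delta z\,dx\le-c_0\varepsilon^3/R\qquad(R\le t\le2R).\tag{23}$$

**The contradiction.** Suppose that, along a sequence $R\to\infty$, there are solutions $(u_*+p,v_*+w)$ with $\|(p,w)\|_{X^3_\gamma}$ bounded. By Lemma 1, for $R\le t\le2R$,

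$$\|\Omega^{\le3}p\|_3+\|\Omega^3w\|_{H^2}\lesssim R^{-\gamma},\qquad\|p\|_\infty+\|\Delta\Omega^{\le2}w\|_6\lesssim R^{-1-\gamma+}.$$

By Lemma 5 with $s=3$, we have $\|\Delta\Omega^{\le2}v_*\|_6\lesssim R^{-1+}$ and $\|\Delta\Omega^3v_*\|_2\lesssim R^{0+}$. Since $\Omega u_*=0$,

$$\Omega^3(u\Delta v)-u_*\Delta\Omega^3v_*=u\Delta\Omega^3w+p\Delta\Omega^3v_*+\sum_{j=1}^3\binom3j\Omega^jp\,\Delta\Omega^{3-j}v.$$

The right side is $O(R^{-1-\gamma+})$ in $L^2$. Put $q=R^\vartheta\Omega^3v-z$. Because $\vartheta<\gamma$,

$$\|q\|_2=o(1),\qquad\|(\Box+1)q-u_0\Delta z\|_2=o(1/R).$$

Choose $0\le\lambda\in C_c^\infty((1,2))$ with $\int\lambda=1$, and let

$$I=\iint\lambda(t/R)\,z\,(\Box+1)q\,dx\,dt.$$

By (23), $I\le-c_0\varepsilon^3+o(1)$. On the other hand, $(\Box+1)z=0$, so integration by parts gives

$$I=\iint q\,\big(2R^{-1}\lambda'(t/R)\,z_t+R^{-2}\lambda''(t/R)\,z\big)\,dx\,dt=o(1).$$

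This is a contradiction. ∎
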